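\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Short proofs on the unit circle]{Short proofs of the inverse Bernstein
inequality and the min-max-min theorem on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{41A17, 30C15, 52A40, 26D15.}
\keywords{Inverse Bernstein inequality, Jensen's inequality, polarization,
Riesz potentials}

\begin{document}
\begin{abstract}
Erd\'elyi, Hardin and Saff showed that equally spaced points solve a
min-max-min problem for convex potentials on the unit circle. We obtain their
theorem, uniqueness included, directly from Jensen's inequality. The argument
proves more: equal spacing minimizes even the average of the minima of the
potential over the arcs between consecutive points. We also deduce their form
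of Khrushchev's inverse Bernstein inequality from the intermediate value
theorem and the identity behind the Gauss--Lucas theorem.
\end{abstract}

\maketitle

\section{The inverse Bernstein inequality}

When the zeros of a polynomial lie on the unit circle $\mathbb{T}$, its
derivative can be bounded from below in terms of its size between consecutive
zeros. Khrushchev \cite{K-09} discovered this by means of potential theory.
Erd\'elyi, Hardin and Saff \cite{EHS-15} refined his inequality and extended
one of its consequences to a min-max-min theorem for general convex potentials.
These are the two main results of \cite{EHS-15}, numbered 1.1 and 2.1 there. We
prove both, under the same numbers and in somewhat stronger forms. The two
proofs are self-contained and independent of each other.

\begin{theorem}\label{Thm1.1}
Let $0\le t_1<\cdots<t_n<2\pi$ and $t_{n+1}:=t_1+2\pi$, and put
$$P(z):=\prod_{j=1}^n(z-e^{it_j}),\qquad
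M_j:=\max_{t\in[t_j,t_{j+1}]}|P(e^{it})|,\qquad m:=\min_{1\le j\le n}M_j.$$
Then
\begin{equation}\label{main}
|zP'(z)|\ge\frac n2\max\bigl\{|P(z)|,\;m|z|^n\bigr\},\qquad |z|\ge1.
\end{equation}
\end{theorem}

For $z\in\mathbb{T}$ this is \cite[Theorem~1.1]{EHS-15}, since
$\max\{|P|,m\}^2=|P|^2+(m^2-|P|^2)_+$. The proof given there writes $P$ in
polar form, fits a squared cosine to $|P|^2$ at a prescribed point, and counts
the zeros of the difference with multiplicity to reach a differential
inequality. We keep the idea of comparing with a sinusoid but need none of
these steps. Our model is the classical proof of Bernstein's inequality in
which one subtracts $Az^n$ and applies the theorems of Rouch\'e and
Gauss--Lucas (see \cite{dB-47} and \cite[Section~3]{QZ-19}). We subtract
$Az^n+\overline A$ instead, which for small $A$ keeps the zeros on
$\mathbb{T}$. The bound by $|P(z)|$ in \eqref{main}, and its proof, go back to
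Tur\'an \cite{T-39}.

\begin{proof}
Let $Q$ be any polynomial of degree $n$ with distinct zeros
$w_1,\ldots,w_n\in\mathbb{T}$. If $|z|\ge1$ and $Q(z)\ne0$, then
\begin{equation}\label{GL}
\operatorname{Re}\frac{zQ'(z)}{Q(z)}
=\sum_{j=1}^n\operatorname{Re}\frac{z}{z-w_j}
=\frac n2+\sum_{j=1}^n\frac{|z|^2-1}{2|z-w_j|^2}\ge\frac n2 .
\end{equation}
As the zeros of $Q$ are simple, it follows that $Q'(z)\neq0$ whenever
$|z|\ge1$. The case $Q=P$ of \eqref{GL} also gives
$|zP'(z)|\ge\frac n2|P(z)|$.

For the other bound, take the constant $c$ of modulus one for which
$$S(t):=c\,e^{-int/2}P(e^{it})=\prod_{j=1}^n2\sin\frac{t-t_j}{2}.$$
Pick $x_j\in(t_j,t_{j+1})$ with $|S(x_j)|\ge m$, and let $x_{n+1}:=x_1+2\pi$.
The values $S(x_1),\ldots,S(x_{n+1})$ alternate in sign. Given
$A\in\mathbb{C}$ with $|A|<m/2$, let $Q(z):=cP(z)-Az^n-\overline A$. The
function
$$e^{-int/2}Q(e^{it})=S(t)-2\operatorname{Re}\bigl(Ae^{int/2}\bigr)$$
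is real and has the sign of $S$ at every $x_j$, so it vanishes in each of the
$n$ intervals $(x_j,x_{j+1})$. Thus the nonzero polynomial $Q$ has $n$ distinct
zeros on $\mathbb{T}$, and its degree is exactly $n$. For $|z|\ge1$ we
therefore have $Q'(z)\ne0$, that is, $cP'(z)/(nz^{n-1})\ne A$. This holds for
every $A$ with $|A|<m/2$, whence $|P'(z)/(nz^{n-1})|\ge m/2$.
\end{proof}

At infinity, \eqref{main} becomes Khrushchev's bound for $m$
\cite[Corollary~6.9]{K-09}. The case of equality is handled as in
\cite[Corollary~1.2]{EHS-15}.

\begin{corollary}\label{Cor1.2}
In Theorem~\ref{Thm1.1} we have $m\le2$, with equality if and only if the zeros
of $P$ are equally spaced.
\end{corollary}

\begin{proof}
The polynomial $f(w):=w^{n-1}P'(1/w)/n$ satisfies $f(0)=1$ and, by
\eqref{main}, $|f|\ge m/2$ on the unit disk. Hence $m\le2$. If $m=2$, the
minimum modulus principle gives $f\equiv1$, so $P(z)=z^n-\zeta$ with
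$|\zeta|=1$. Conversely, each such polynomial has $m=2$.
\end{proof}

The corollary says that the logarithmic potential $-\log|P|$ stays at or above
$-\log2$ on some arc between consecutive zeros. We now turn to the
corresponding statement for other potentials.

\section{The min-max-min problem on $\mathbb{T}$}

By a \emph{kernel} we mean an even, $2\pi$-periodic function
$g\colon\mathbb{R}\to(-\infty,\infty]$ that is non-increasing and strictly
convex (in particular, finite) on $(0,\pi]$, with $g(0)=\lim_{t\to0}g(t)$.
These are the hypotheses of \cite{EHS-15} without positivity, which we do not
need.

On $(0,2\pi)$ we have $g(u)=g(\min\{u,2\pi-u\})$, a non-increasing convex
function of a concave function. So $g$ is convex there, and strictly so because
it is affine on no interval. By the condition at $0$, it is convex and
continuous, in the extended sense, on $[0,2\pi]$. We thus have Jensen's
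inequality
\begin{equation}\label{jensen}
\frac1n\sum_{j=1}^ng(u_j)\ge g\Bigl(\frac1n\sum_{j=1}^nu_j\Bigr),\qquad
u_1,\ldots,u_n\in[0,2\pi],
\end{equation}
in which the two sides can be finite and equal only if $u_1=\cdots=u_n$.

As in \cite{EHS-15}, $\Omega_n$ is the set of configurations
$\omega_n=(t_1,\ldots,t_n)$ with $0\le t_1\le\cdots\le t_n<2\pi$, so points may
coincide. Indices run over $\mathbb{Z}$ by the rule $t_{j+n}=t_j+2\pi$. The
potential of $\omega_n$ and its arc minima are
$$P_{\omega_n}(t):=\sum_{j=1}^ng(t-t_j),\qquad
\mu_j(\omega_n):=\min_{t\in[t_j,t_{j+1}]}P_{\omega_n}(t).$$
By periodicity, the sum may be taken over any $n$ consecutive indices. We call
$\omega_n$ \emph{equally spaced} if $t_j-t_{j-1}=2\pi/n$ for all $j$, and we
write $\widetilde\omega_n$ for the equally spaced configuration with $t_1=0$.
Its potential is convex on $[0,2\pi/n]$ and symmetric about $\pi/n$, so
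\begin{equation}\label{mid}
P_{\widetilde\omega_n}(a)=\sum_{k=0}^{n-1}g\Bigl(a+\frac{2\pi k}n\Bigr)
\ge P_{\widetilde\omega_n}(\pi/n),\qquad 0\le a\le\frac{2\pi}n.
\end{equation}

\begin{theorem}\label{Thm2.1}
Let $g$ be a kernel and $\omega_n\in\Omega_n$. Then
\begin{equation}\label{mean}
\frac1n\sum_{j=1}^n\mu_j(\omega_n)\ge P_{\widetilde\omega_n}(\pi/n),
\end{equation}
with equality if and only if $\omega_n$ is equally spaced. Consequently
\begin{equation}\label{mmm}
\min_{\omega_n\in\Omega_n}\ \max_{1\le j\le n}\
\min_{t\in[t_j,t_{j+1}]}P_{\omega_n}(t)=P_{\widetilde\omega_n}(\pi/n),
\end{equation}
and the minimizers are exactly the equally spaced configurations.
\end{theorem}

The second assertion is \cite[Theorem~2.1]{EHS-15}. It is derived there from a
comparison lemma that rests on the method of Hardin, Kendall and Saff
\cite{HKS-13}. In that method one solves a cyclic linear system to single out
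an arc, deforms one configuration into the other by many small two-point moves,
and passes to a limit when points coincide. Farkas, Nagy and R\'ev\'esz
\cite{FNR-18}, and later Nagy and R\'ev\'esz \cite{NR-23}, treat far more
general problems of this type, by proving that extremal configurations exist
and showing through perturbations that they equioscillate.

Once the maximum is replaced by the average, no arc has to be chosen and no
point has to be moved. It is enough to group terms by the difference of their
indices and use convexity. This device is familiar from the minimal energy
problem on the circle, where it goes back to Fejes T\'oth \cite{FT-56} (see
also \cite[Proposition~1.1]{BHS}). Our contribution is to apply it to two
interlacing sets, the points $t_j$ and the locations of the arc minima. We have
not found \eqref{mean} in the literature.

\subsection{The logarithmic and Riesz cases}
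On $(0,\pi]$ the function $g_{\log}(t):=-\log|e^{it}-1|$ decreases and has
second derivative $\frac14\csc^2(t/2)>0$. Hence it is a kernel, and so is
$|e^{it}-1|^{-s}=\exp(s\,g_{\log}(t))$ for every $s>0$. For $g_{\log}$,
inequality \eqref{mean} sharpens Corollary~\ref{Cor1.2} to
$$M_1M_2\cdots M_n\le2^n,$$
and for the Riesz kernels it reads
$$\frac1n\sum_{j=1}^n\ \min_{t\in[t_j,t_{j+1}]}\sum_{k=1}^n|e^{it}-e^{it_k}|^{-s}
\ge\sum_{k=1}^n|e^{i\pi/n}-e^{2\pi ik/n}|^{-s}.$$
In both cases equality characterizes equally spaced points.

\subsection{Proof of Theorem~\ref{Thm2.1}}
For $1\le j\le n$ choose $x_j\in[t_j,t_{j+1}]$ with
$P_{\omega_n}(x_j)=\mu_j(\omega_n)$, and let
$$a:=\frac1n\sum_{j=1}^n(x_j-t_j)\in[0,2\pi/n].$$
Fix $k\in\{0,\ldots,n-1\}$. The $n$ numbers $x_j-t_{j-k}$ lie in $[0,2\pi]$,
because $t_{j+1}-2\pi\le t_{j-k}\le t_j$. Their mean is $a+2\pi k/n$, because
$\sum_{j=1}^nt_{j-k}=\sum_{j=1}^nt_j-2\pi k$. So \eqref{jensen} and \eqref{mid}
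give
\begin{equation}\label{chain}
\begin{split}
\frac1n\sum_{j=1}^nP_{\omega_n}(x_j)
&=\sum_{k=0}^{n-1}\frac1n\sum_{j=1}^ng(x_j-t_{j-k})\\
&\ge\sum_{k=0}^{n-1}g\Bigl(a+\frac{2\pi k}n\Bigr)
\ge P_{\widetilde\omega_n}(\pi/n),
\end{split}
\end{equation}
which is \eqref{mean}.

Suppose that equality holds and that $n\ge2$ (a single point is equally
spaced). Since $P_{\widetilde\omega_n}(\pi/n)$ is finite, each use of
\eqref{jensen} is an equality of finite numbers. The cases $k=0$ and $k=1$ show
that $x_j-t_j$ and $x_j-t_{j-1}$ do not depend on $j$. Neither, then, does
$t_j-t_{j-1}$, so $\omega_n$ is equally spaced. Conversely, if $\omega_n$ is
equally spaced, then every $\mu_j(\omega_n)$ equals
$P_{\widetilde\omega_n}(\pi/n)$ by \eqref{mid}. As a maximum is at least an
average, \eqref{mmm} and the description of its minimizers follow. \qed

\section{A remark on polarization}

In \cite[Theorem~3.1]{EHS-15} the comparison lemma also yields a form of the
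polarization theorem, which was conjectured by Ambrus, Ball and Erd\'elyi
\cite{ABE-13} and proved in \cite{HKS-13}. This bounds the smallest arc minimum
from above, so it does not follow from \eqref{mean}. It too can be proved
without deforming the configuration. The choice of $\ell$ below is an explicit
version of the choice of an arc in \cite{HKS-13}, and the summation by parts is
the standard proof of Karamata's inequality \cite{Ka-32}.

\begin{theorem}\label{Thm3.1}
Let $g$ be a kernel and $\omega_n\in\Omega_n$. There is a point $x$ with
$|x-t_j|\ge\pi/n$ for all $j\in\mathbb{Z}$ and
$$P_{\omega_n}(x)\le P_{\widetilde\omega_n}(\pi/n).$$
The last inequality is strict unless $\omega_n$ is equally spaced.
\end{theorem}

\begin{proof}
Let $v_j:=(2j-1)\pi/n$, and choose $\beta$ so that the $n$-periodic sequence
$t_j-v_j-\beta$ has mean zero. Its partial sums
$D_r:=\sum_{j=1}^r(t_j-v_j-\beta)$, $r\ge0$, are then $n$-periodic as well.
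Take $\ell$ with $D_\ell$ minimal, and put
$$x:=\beta+2\pi\ell/n,\qquad y_k:=t_{\ell+k}-x,\qquad
\sigma_k:=D_{\ell+k}-D_\ell\ge0.$$
Then $\sigma_0=\sigma_n=0$ and $y_k-v_k=\sigma_k-\sigma_{k-1}$ for
$1\le k\le n$. In particular,
$$\pi/n=v_1\le y_1\le\cdots\le y_n\le v_n=2\pi-\pi/n,$$
which gives $|x-t_j|\ge\pi/n$ for all $j$. Let $s_k$ be the right derivative of
$g$ at $y_k$. By convexity, $s_1\le\cdots\le s_n$ and
\begin{equation*}
\begin{split}
P_{\widetilde\omega_n}(\pi/n)-P_{\omega_n}(x)
&=\sum_{k=1}^n\bigl(g(v_k)-g(y_k)\bigr)\\
&\ge\sum_{k=1}^ns_k(v_k-y_k)=\sum_{k=1}^{n-1}(s_{k+1}-s_k)\sigma_k\ge0.
\end{split}
\end{equation*}
Strict convexity makes the first inequality strict unless $y_k=v_k$ for all
$k$, in which case $\omega_n$ is equally spaced.
\end{proof}

\end{document}
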